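# Persistence theorems and moduli of untruncated stable graded algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Behrend and Noohi constructed quasi-projective Deligne–Mumford stacks of stable graded algebras truncated at a finite degree. They left open whether the truncation can be removed. We remove it for Chow stable twisted coordinate rings of polarized varieties of any dimension. For linear Hilbert polynomials this gives an open substack containing every Chow stable domain. We also show that the truncation cannot be removed for the whole stable locus, which is in general neither open nor of finite type. For the Hilbert series of $\mathbb P^2$ it has an infinite-dimensional component containing no regular algebra, which answers a question left open by Behrend and Hwang.

## 1. Introduction

### 1.1 Setting

We work over $\mathbb C$. Fix positive integers $d=(d_q)_{q\ge1}$ and a vector space $V$ of dimension $n=d_1\ge2$. We consider graded algebras $A=\mathbb C\langle V\rangle/I$ with $\dim A_q=d_q$.

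Their truncations $A_{\le q}$ are parametrized by a closed subscheme $\mathcal H_q$ of a product of Grassmannians. The functor of flat families of untruncated algebras is $\mathcal H=\mathcal H_\infty=\varprojlim\mathcal H_q$. Put $G=PGL(V)$. Then $\mathcal X=[\mathcal H/G]$ is the part of the stack $\widetilde X$ of [BN] consisting of algebras generated in degree one.

A *filtration* $F$ is given by a basis of $V$ with real weights $1=\rho_1\ge\dots\ge\rho_n=0$. Let $F^sA_q$ be the span of the words of total weight at least $s$. The weight of $0\ne u\in A_q$ is the largest $s$ with $u\in F^sA_q$. Let $w_q(F)$ be the largest total weight of a basis of $A_q$. It is attained by any basis adapted to the filtration, and in particular by some basis of words. The Futaki function of [BN] is
$$\mu_q(F)=\frac{w_q(F)}{q\,d_q}\in[0,1].$$

The algebra $A$ is *$q$-stable* if:

- **(S1)** $\mu_q(F)>\mu_1(F)$ for every $F$;
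- **(S2)** no nonzero graded ideal of $A_{\le q}$ vanishes in degree $q$.

This is stability of $A_{\le q}$ in the sense of [BN]. Condition (S1) handles the test configurations that are nontrivial in degree one, and (S2) handles the others. Real and rational weights give the same notion, since $w_q$ is a maximum of finitely many rational linear forms in $\rho$. The paper [BH] uses (S1) alone. All the algebras we construct satisfy (S2), so the difference will not matter.

The algebra is *stable* if it is $q$-stable for all $q\gg0$. Write $\mathcal X^s\subset\mathcal X$ for the stable locus.

### 1.2 Previous results

**Theorem (Behrend–Noohi [BN]).** *For each $q$, the $q$-stable truncated algebras form an open substack $\mathcal X^s_{\le q}\subset[\mathcal H_q/G]$. It is a separated Deligne–Mumford stack with quasi-projective coarse moduli space.*

Behrend and Noohi expect that, for many interesting $d$, the locus $\mathcal X^s$ "or at least an interesting substack" is of finite type. They note this in the commutative case, and name the lack of persistence theorems as the obstacle in general. They also leave open whether $\mathcal X^s$ is open.

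The best noncommutative result I know is due to Behrend and Hwang [BH]. For the Hilbert series $(1-t)^{-3}$, they show that the stable quadratic Artin–Schelter regular algebras form an open substack with four components, of dimensions $2,1,0,0$. They leave open whether there are components without regular algebras, and they know no stable non-regular algebra with this Hilbert series.

Artin and Zhang [AZ] prove finiteness for quotients of a fixed strongly noetherian algebra. This does not apply to the free algebra.

### 1.3 New results

Let $Y$ be an integral projective scheme, $\sigma$ an automorphism, and $L$ an ample line bundle with $\sigma^*L\equiv L$ (numerical equivalence). Put $L_q=L\otimes\sigma^*L\otimes\dots\otimes\sigma^{(q-1)*}L$. The twisted homogeneous coordinate ring [ATV, AV] is
$$B=\bigoplus_q H^0(Y,L_q),\qquad uv=u\otimes\sigma^{p*}v\quad(u\in B_p).$$

We call $A$ a *twisted coordinate algebra* if it is a graded subalgebra of finite codimension in such a ring. We assume neither that $Y$ is smooth nor that $V=H^0(L)$. Artin and Stafford [AS] proved that every connected graded domain of GK dimension two, finitely generated in degree one, is of this form with $Y$ a curve.

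**Theorem A (persistence of relations).** *For every $d$ there are an integer $N$ and a $G$-invariant locally closed subscheme $T\subset\mathcal H_N$ with the following properties.*

1. *The map $\mathcal H_q\times_{\mathcal H_N}T\to T$ is an isomorphism for all $N\le q\le\infty$. The $\mathbb C$-points of $T\subset\mathcal H$ are exactly the twisted coordinate algebras with Hilbert function $d$.*
2. *There is an open subscheme $T^\circ\subset T$ which is open in $\mathcal H$ and in $\mathcal H_q$ for all $q\gg0$. It contains every point with $\operatorname{Hom}(\Omega_Y^2,\mathcal O_Y)=0$.*
3. *If $d_q$ is eventually a polynomial of degree one, then $T=T^\circ$, and its points are exactly the domains.*

**Theorem B (persistence of stability).** *There is a constant $C>0$, depending only on $d$, such that for all $A\in T(\mathbb C)$, all $F$ and all $q\ge p\ge1$,*
$$\mu_q(F)\ \ge\ \mu_p(F)-C\Big(\frac1p+\frac pq\Big).\tag{1}$$
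*Hence $\mu_\infty(F)=\lim_q\mu_q(F)$ exists. Call $A$* Chow stable *if $\mu_\infty(F)>\mu_1(F)$ for all $F$. The Chow stable algebras form an open subscheme $T^{ch}\subset T$, and there is $q_0$ such that truncation gives an immersion*
$$\mathcal M:=[T^{ch}/G]\hookrightarrow\mathcal X^s_{\le q}\qquad\text{for every }q\ge q_0 .$$
*Thus $\mathcal M$ is a separated Deligne–Mumford stack of finite type, with quasi-projective coarse moduli space, classifying untruncated stable algebras. In case (3) of Theorem A it is open in $\mathcal X$.*

For a commutative variety in $\mathbb P(V)$, our condition is Mumford's criterion for Chow stability [M]. A stable algebra in $T$ has $\mu_\infty\ge\mu_1$, so $\mathcal M$ omits only the borderline stable points of $T$. Proposition 4.1 gives noncommutative points of $\mathcal M$ in every dimension.

The next two theorems show that one has to pass to a substack of $\mathcal X^s$.

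**Theorem C (failure of finite type).** *Suppose that either*

- *(a) $d_q=\binom{q+n-1}{n-1}$ with $n\ge3$, or*
- *(b) $d_q=P(sq)$, where $P$ is any numerical polynomial of degree at least two with positive leading coefficient, and $s$ is sufficiently large.*

*Then there are an integer $q_0$ and a family of algebras, parametrized by $(\mathbb C^*)^{\mathbb N}$, which are all $q$-stable for all $q\ge q_0$. The dimension of its image in $\mathcal X^s_{\le q}$ tends to infinity with $q$. So $\mathcal X^s$ is not of finite type. Moreover, $\mathcal X^s$ has an irreducible component containing no finitely presented algebra.*

Case (a) with $n=3$ answers the question of [BH]. Case (b) covers the Hilbert function of every polarized variety of dimension at least two, once the polarization is replaced by a large power.

**Theorem D (failure of openness).** *There is a flat family of noetherian algebras $A^\lambda$ over a dense open subset of $\mathbb A^1$, with $d_1=2$ and $d_q=12$ for $q\ge7$, such that $A^\lambda$ is stable exactly when $\lambda$ is not a root of unity. So stability is neither open nor constructible.*

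In dimension at least two, Theorems A and B cover only twisted coordinate algebras. They complement the results of [BH] on regular algebras and do not contain them.

## 2. Uniform bounds

We may assume that some twisted coordinate algebra has Hilbert function $d$. By Fujita's vanishing theorem, $L_q\equiv L^q$ is globally generated and has no higher cohomology for $q\gg0$. Since $A_q=VA_{q-1}$, the space $V$ generates $L$. Euler characteristics are numerical invariants, so $P(q):=\chi(L^q)$ equals $d_q$ for $q\gg0$. Thus $d$ determines $P$ and $r=\dim Y\ge1$.

A *datum* is a triple $(Y,L,\sigma)$ as in §1.3 with Hilbert polynomial $P$, together with an inclusion $V\subset H^0(L)$ that generates $L$.

**Lemma 2.1.** *There is $a\ge1$ such that, for every datum, every line bundle $M\equiv L^j$ with $j\ge a$ is very ample and has no higher cohomology.*

*Proof.* Pure sheaves on a projective space with fixed Hilbert polynomial and maximal slope bounded above form a bounded family [HL, Theorem 3.3.7]. In particular they have bounded Castelnuovo–Mumford regularity. We use this twice.

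Choose a finite surjection $\pi:Y\to\mathbb P^r$ with $\pi^*\mathcal O(1)=L$. The sheaf $E=\pi_*\mathcal O_Y$ is torsion-free with Hilbert polynomial $P$. Suppose its maximal destabilizing subsheaf $E_1$ had positive slope. In characteristic zero, $E_1\otimes E_1$ modulo torsion is slope semistable of twice that slope. The multiplication $E_1\otimes E_1\to E$ would then vanish, although $Y$ is integral.

So $E$ has maximal slope at most $0$, and hence bounded regularity. It follows that a fixed power $L^c$ is very ample without higher cohomology [La, §1.8]. It embeds every $Y$ in the same projective space.

A line bundle $M_0\equiv L^i$ with $0\le i<c$ is a stable sheaf on this projective space, since it has rank one on an integral scheme. Its Hilbert polynomial is $P(ct+i)$. These sheaves therefore have bounded regularity. Every $M\equiv L^j$ has the form $M_0(\lfloor j/c\rfloor)$, which proves the lemma. ∎

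Fix $b\ge a+2n$ such that $d_q=P(q)$ for $q\ge b$.

**Lemma 2.2.** *For every datum and every $q\ge b$ we have $B_qV=B_{q+1}$. Every twisted coordinate algebra with Hilbert function $d$ satisfies $A_q=B_q$ for $q\ge b$, and its ideal $I$ is generated in degrees at most $b+1$.*

*Proof.* Put $E=\ker(V\otimes\mathcal O_Y\to L)$ and
$$K_q=\ker(V\otimes B_q\to B_{q+1})=H^0(E\otimes\sigma^*L_q).$$
The cokernels of $B_q\otimes V\to B_{q+1}$ and $K_q\otimes V\to K_{q+1}$ embed respectively in
$$H^1(L_q\otimes\sigma^{q*}E)\quad\text{and}\quad H^1(E\otimes\sigma^*L_q\otimes\sigma^{(q+1)*}E).$$
The Koszul complex is a left resolution of $E$ by the bundles $\Lambda^{j+1}V\otimes L^{-j}$, $1\le j<n$. So both displayed sheaves have finite left resolutions by sums of line bundles $\equiv L^j$ with $j\ge q-2n\ge a$. Both groups vanish by Lemma 2.1.

For a twisted coordinate algebra and $q\ge b$, comparing dimensions gives $A_q=B_q$. Then $K_q=I_{q+1}/VI_q$, and $K_qV=K_{q+1}$ says that $I_{q+2}=I_{q+1}V+VI_{q+1}$. ∎

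Following [ATV], let $Z_q\subset\mathbb P(V)^q$ be the zero scheme of the multilinear forms $I_q$. Here $\mathbb P$ denotes one-dimensional quotients. The Segre embedding makes $Z_q$ a closed subscheme of $\mathbb P(A_q)$. Put $m=a+bd_b$.

**Lemma 2.3.** *Let $A$ be a twisted coordinate algebra with Hilbert function $d$, and let $f:Y\to\mathbb P(V)$ be the natural map. For $q\ge m$, the map $(f,f\sigma,\dots,f\sigma^{q-1})$ is an isomorphism $Y\to Z_q$.*

*Proof.* The composite $Y\to Z_q\subset\mathbb P(A_q)$ is the embedding given by $L_q$. It suffices to show that each point of $Z_q$ with values in a noetherian local $\mathbb C$-algebra $R$ lies on $Y$.

Such a point consists of surjections $p_i:V_R\to R$ for which $\phi=p_1\otimes\dots\otimes p_q$ kills $I_q$. Then $\alpha=p_1\otimes\dots\otimes p_b$ kills $I_b$. Let $W\subset(A_b)_R$ be the kernel of $\alpha$, and let $D\subset Y_R$ be its zero scheme. This is the intersection of $Y_R\subset\mathbb P(A_b)_R$ with the section $\alpha$. Hence $D\cong\operatorname{Spec}R/\mathfrak a$ for an ideal $\mathfrak a$.

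Consider the Koszul complex with terms $\Lambda^jW\otimes L_b^{-j}\otimes L_q$, $0\le j<d_b$. Its terms have no higher cohomology by Lemma 2.1. Its homology sheaves have none because they are supported on the affine scheme $D$. Taking global sections therefore commutes with taking homology. Since $A_{q-b}=B_{q-b}$, this gives
$$(A_q)_R/WA_{q-b}=H^0(D,L_q)\cong R/\mathfrak a .$$
The surjection $\phi$ onto $R$ factors through this module. So $\mathfrak a=0$, and $\phi$ is evaluation at the $R$-point $D$ of $Y$. ∎

## 3. Proof of Theorem A

### 3.1 The scheme $T$

Put $N=m+1$. The universal algebra over $\mathcal H_N$ defines projective schemes $Z_m$ and $Z_{m+1}$. Let $\mathrm{pr},\mathrm{pr}':Z_{m+1}\to Z_m$ forget the last and the first factor respectively.

Let $S\subset\mathcal H_N$ be the flattening stratum over which these two schemes are flat with Segre Hilbert polynomials $P(mt)$ and $P((m+1)t)$. Define $T\subset S$ by the following conditions on geometric fibres:

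1. Both projections are isomorphisms, and $Y:=Z_m$ is integral.
2. With $\sigma=\mathrm{pr}'\circ\mathrm{pr}^{-1}$ and $L=\mathcal O(1,0,\dots,0)$, the bundle $L$ is ample and $\sigma^*L\equiv L$.
3. The evaluation maps $A_j\to H^0(Y,L_j)$ are injective for $j\le N$.

These are open conditions in flat projective families; for numerical equivalence see [K]. They are also $G$-invariant. By Lemma 2.3, the truncation of every twisted coordinate algebra lies in $T$.

Conversely, a $\mathbb C$-point of $T$ gives a datum with $A_N=B_N$. By Lemma 2.2, the subalgebra of $B$ generated by $V$ is a twisted coordinate algebra with Hilbert function $d$ and with the given truncation.

For $q>N$, the direct image of $L_q$ on $T$ is locally free of rank $d_q$ and commutes with base change. It is a quotient of $V^{\otimes q}\otimes\mathcal O_T$, as this holds on fibres. These bundles extend the universal truncated algebra to a family in $\mathcal H(T)$.

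By Lemma 2.2 and Nakayama's lemma, the ideal of this family is generated in degrees at most $N$. After any base change, any other extension of the truncated algebra is a quotient of this one with the same ranks, so the two are equal. This proves part (1).

### 3.2 Infinitesimal deformations

**Lemma 3.1.** *Let $A\in T(\mathbb C)$ satisfy $\operatorname{Hom}(\Omega^2_Y,\mathcal O_Y)=0$. Every deformation $\mathcal A\in\mathcal H(R)$ of $A$ over an Artin local $\mathbb C$-algebra $(R,\mathfrak m)$ lies in $T(R)$.*

*Proof.* A bar denotes reduction modulo $\mathfrak m$. All elements of $\mathcal A$ considered are homogeneous.

*Localization.* Let $y\in Y$ be a closed point. Call a graded right $\mathcal A$-module *$y$-torsion* if each element of degree $j$ is killed by some $s'$ with $\bar s'(\sigma^jy)\neq0$. This property passes to quotients and extensions.

Suppose $\bar s(y)\ne0$. In large degree, $\bar sA$ consists of all sections vanishing on the divisor of $\bar s$. By Lemma 2.1 there is $s'$ of large degree such that $\sigma^{j*}\bar s'$ vanishes on that divisor but not at $y$. Thus $A/\bar sA$ is $y$-torsion. A composition series of $R$ then shows that $\mathcal A/s\mathcal A$ is $y$-torsion. In other words:

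$(*)$ For every $u$ there are $u',s'$ with $us'=su'$ and $\bar s'(\sigma^{\deg u}y)\neq0$.

The elements with nonzero reduction are non-zero-divisors, because $\mathcal A$ is flat and $A$ is a domain. By $(*)$ they form a right Ore set. Let $\mathcal K$ be the degree zero part of the localization. It is a directed union of free $R$-modules, and $\mathcal K/\mathfrak m\mathcal K=K:=\mathbb C(Y)$. Again by $(*)$,
$$\mathcal K_y=\{us^{-1}:\deg u=\deg s,\ \bar s(y)\ne0\}$$
is a subring of $\mathcal K$. Its image in $K$ is $\mathcal O_{Y,y}$.

*The ring $\mathcal K$ is commutative.* We use induction on the length of $R$. Let $\epsilon\in\mathfrak m$ span a minimal nonzero ideal. By induction, commutators lie in $\epsilon\mathcal K\cong K$. The commutator therefore induces an alternating biderivation $K\times K\to K$.

If $us^{-1}\in\epsilon\mathcal K$, then $u\in\epsilon\mathcal A$, because $\mathcal A/\epsilon\mathcal A$ embeds in its localization. Hence $\mathcal K_y\cap\epsilon\mathcal K=\epsilon\mathcal K_y$. So the biderivation preserves every $\mathcal O_{Y,y}$ and defines a homomorphism $\Omega_Y^2\to\mathcal O_Y$. By hypothesis it is zero.

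*Flatness.* Fix $q\ge m$ and $0\neq t\in V$. The maps $p_i(v)=t^{i-1}vt^{-i}$ from $V$ to $\mathcal K$ satisfy $\prod p_i(v_i)=v_1\cdots v_qt^{-q}$. They define a $\mathcal K$-point of $Z=Z_q(\mathcal A)$ lifting the generic point $\eta$ of its closed fibre $Y$. The map $\mathcal O_{Z,\eta}\to\mathcal K$ is an isomorphism modulo $\mathfrak m$ and has flat target, so it is an isomorphism.

It follows that the surjections
$$\mathfrak m^i/\mathfrak m^{i+1}\otimes\mathcal O_Y\to\mathfrak m^i\mathcal O_Z/\mathfrak m^{i+1}\mathcal O_Z$$
are generically injective. They are injective because $Y$ is integral. Thus $Z$ is flat over $R$. So $\operatorname{Spec}R\to\mathcal H_N$ factors through $S$, and hence through its open subscheme $T$. ∎

### 3.3 Openness

Let $A$ be as in Lemma 3.1, and let $O_q$ be the local ring of $\mathcal H_q$ at $A$. For $q\ge N$, the fibre of the proper map $\mathcal H_{q+1}\to\mathcal H_q$ over $A$ is the Grassmannian of $d_{q+1}$-dimensional quotients of
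$$V^{\otimes(q+1)}/(VI_q+I_qV)=A_{q+1}.$$
This is one reduced point. Hence the maps $O_N\to O_{N+1}\to\cdots$ are surjective. Since $O_N$ is noetherian, they stabilize at a ring $O$.

There is then a family in $\mathcal H(O)$. By Lemma 3.1, the kernel of the surjection $O\to\mathcal O_{T,A}$ lies in every power of the maximal ideal, so it is zero. Thus $T\to\mathcal H_q$ is a local isomorphism at $A$ for large $q$.

By part (1), the open subsets of $T$ on which $T\to\mathcal H_q$ is a local isomorphism increase with $q$. They stabilize, and we let $T^\circ$ be their union. This proves (2).

On an integral curve, $\Omega_Y^2$ is a torsion sheaf. So (3) follows from (2) and the Artin–Stafford theorem. ∎

## 4. Proof of Theorem B

We use a flag valuation, as in the theory of Okounkov bodies [LM]. Recording a filtration as a function on the set of values is an idea used in [WN]. Here $\sigma$ moves the flag, so each factor of a product has its own function, and we combine these functions by an averaging argument. All implied constants depend only on $d$.

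### 4.1 A simplex of values

Let $A\in T(\mathbb C)$, and choose general $h_1,\dots,h_{r-1}\in H^0(L^a)$. By Bertini's theorem they cut out a flag of integral subvarieties ending in a curve $Y_1$. If $r=1$, then $Y_1=Y$. The degree $e=L\cdot Y_1=a^{r-1}(L^r)$ and the arithmetic genus $g$ of $Y_1$ depend only on $d$.

Complete the flag by a smooth point $y\in Y_1$. Successive orders of vanishing along the flag assign a value $v(s)\in\mathbb N^r$ to every nonzero section $s$ of a line bundle. The value is additive on products, and a finite-dimensional space of sections takes exactly as many values as its dimension [LM, §1].

Put
$$\ell(\gamma)=a(\gamma_1+\dots+\gamma_{r-1})+\gamma_r/e,\qquad \Gamma(x)=\{\gamma\in\mathbb N^r:\ell(\gamma)\le x\}.$$
With $\nu=(L^r)/r!$, comparison with the volume of the simplex gives $|\Gamma(x)|\ge\nu x^r$ for $x\ge 0$. Also $d_q=\nu q^r(1+O(1/q))$.

Let $c=ra+2g$. We claim that
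$$M\equiv L^p\quad\Longrightarrow\quad v\big(H^0(M)\setminus0\big)\supset\Gamma(p-c).\tag{2}$$

Take $\gamma\in\Gamma(p-c)$. Put $j=p-a(\gamma_1+\dots+\gamma_{r-1})$ and $M'=M\otimes L^{j-p}$. Then $j\ge ra$ and $ej-\gamma_r\ge2g$. By the second inequality, $M'|_{Y_1}$ has a section vanishing to order exactly $\gamma_r$ at $y$. By the first inequality, Lemma 2.1 and the Koszul complex of the $h_i$, this section lifts to a section $s$ on $Y$. The section $h_1^{\gamma_1}\cdots h_{r-1}^{\gamma_{r-1}}s$ of $M$ has value $\gamma$. This proves (2).

### 4.2 The inequality

Let $\mathbf 1=(1,\dots,1)$ and $c'=c+\ell(\mathbf 1)$. Since $0\le\mu_p\le1$, we may enlarge $C$ and assume $p>\max(b,c')$. Put $k=\lfloor q/p\rfloor$.

For each $0\le i<k$, the space $A_p$ carries the filtration $F$ and the filtration by $v(\sigma^{ip*}u)$. Choose a basis adapted to both. Index it by values, as $u_{i,\gamma}$, and let $f_i(\gamma)\in[0,p]$ be the weight of $u_{i,\gamma}$. Then $\sum_\gamma f_i(\gamma)=w_p$. By (2), every $\gamma\in\Gamma(p-c)$ occurs as an index.

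For $\gamma\in\Omega:=\Gamma(k(p-c'))$ define, coordinate by coordinate,
$$\gamma^{(i)}=\big\lfloor(\gamma+i\mathbf 1)/k\big\rfloor\qquad(0\le i<k).$$
Then $\gamma^{(i)}\in\Gamma(p-c)$ and $\sum_i\gamma^{(i)}=\gamma$. For fixed $i$, each fibre of $\gamma\mapsto\gamma^{(i)}$ has at most $k^r$ elements.

Fix $0\ne z\in A_{q-kp}$. The products
$$u_{0,\gamma^{(0)}}\,u_{1,\gamma^{(1)}}\cdots u_{k-1,\gamma^{(k-1)}}\,z\in A_q\qquad(\gamma\in\Omega)$$
have the distinct values $\gamma+v(\sigma^{kp*}z)$, so they are linearly independent. All weights are nonnegative, and therefore
$$w_q\ \ge\ kp|\Omega|-\sum_i\sum_{\gamma\in\Omega}\big(p-f_i(\gamma^{(i)})\big)\ \ge\ kp|\Omega|-k^{r+1}pd_p(1-\mu_p).$$
Divide by $qd_q$. Since $q-p<kp\le q$, we have
$$\frac{kp|\Omega|}{qd_q}\ge1-O\Big(\frac1p+\frac pq\Big),\qquad \frac{k^{r+1}pd_p}{qd_q}\le1+O\Big(\frac1p\Big).$$
This proves (1). It follows that $\liminf\mu_q\ge\limsup\mu_p$, so $\mu_\infty$ exists.

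### 4.3 The moduli stack

Filtrations are parametrized by $\mathrm{Fl}(V)\times\Delta$, where $\Delta$ is the compact simplex of weights. Give $T\times\mathrm{Fl}(V)$ the Zariski topology and $\Delta$ its usual topology.

The function $\mu_p-\mu_1$ is lower semicontinuous on the product. Indeed, a basis of words attaining $w_p$ remains a basis for nearby algebras and nearby bases of $V$, and its total weight is linear in $\rho$. The projection to $T$ is a closed map. Hence
$$U_p=\{A:\ \mu_p(F)-\mu_1(F)>2C/p\ \text{ for all }F\}$$
is open in $T$.

By (1), every $A\in U_p$ is Chow stable and satisfies (S1) for all $q\ge p^2$. It satisfies (S2) because it is a domain.

Conversely, let $A$ be Chow stable. Each $F$ satisfies $\mu_p-\mu_1>3C/p$ for some $p$. By semicontinuity and quasi-compactness, we can always take $p\le p_0$ for a fixed $p_0$. Then (1) gives $\mu_q-\mu_1>C/p_0$ for all $F$ and all $q\ge p_0^2$. So $A\in U_q$ for large $q$.

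Thus $T^{ch}=\bigcup U_p$ is open, and the union is finite because $T$ is noetherian. There is therefore one $q_0$ such that all its points are $q$-stable for all $q\ge q_0$. Taking $q_0\ge N$, Theorem A shows that $\mathcal M\to\mathcal X^s_{\le q}$ is an immersion. The properties of $\mathcal X^s_{\le q}$ in the Behrend–Noohi theorem pass to locally closed substacks in characteristic zero. ∎

### 4.4 Noncommutative stable points

**Proposition 4.1.** *Let $A$ be a twisted coordinate algebra such that no nonempty proper closed subset of $Y$ is $\sigma$-periodic. Then $\mu_\infty(F)=1$ for every $F$. In particular, $A$ is Chow stable.*

This applies when $\sigma$ is a translation of an abelian variety with dense orbits. For sufficiently ample $L$ one can then take $A=B$.

*Proof.* We first recall a known density argument (compare [BGT]). For a closed subset $Z\subset Y$ put
$$\delta(Z)=\limsup_{j\to\infty}\frac1j\max_{y}\#\{0\le i<j:\sigma^iy\in Z\}.$$
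Suppose some proper closed subset has $\delta>0$, and let $Z$ be a minimal one. For $i\ge1$, the set $Z\cap\sigma^{-i}Z$ is strictly smaller than $Z$, so it has $\delta=0$. For each $k$, all but $o(j)$ of the visits to $Z$ are therefore followed by $k$ steps outside $Z$. This gives $\delta(Z)\le1/k$ for all $k$, a contradiction.

Let $x\in V$ have weight $1$, and let $\varepsilon>0$. For some large $j$, every orbit segment of length $j$ meets $\{x=0\}$ at most $\varepsilon j$ times. So at each point of $Y$, some word of length $j$ with at least $(1-\varepsilon)j$ letters $x$ does not vanish.

Thus $W=F^{(1-\varepsilon)j}A_j$ generates $L_j$. The Koszul argument of Lemma 2.2 gives $A_qW=A_{q+j}$ for $q\gg0$. Hence every element of $A_q$ has weight at least $(1-\varepsilon)q$ minus a constant independent of $q$. ∎

## 5. Proof of Theorem C

### 5.1 Binomial algebras

Index a basis of $V$ by $\mathbb Z/n$, and regard words as sequences $w_1\dots w_q$ of residues. We use the following terms.

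- The *jumps* of a word are the residues $w_{i+1}-w_i-1$. A *defect* is a nonzero jump. The *type* of a word is its sequence of nonzero jumps.
- A *core* is a word of length at least two whose first and last jumps are defects.
- A *factor* is a consecutive subsequence. A *subcore* is a factor which is a core.
- For a core $c$, the word $c^{a,b}$ is obtained by adding $a$ letters on the left and $b$ letters on the right, all with zero jumps. Every word with a defect is uniquely of this form.
- *Rotation* adds $1$ to every letter.

A *system* is a collection of disjoint sets of cores, called *classes*. Each class is a singleton or a pair, and we require:

- **(P1)** Every proper subcore of a member of a class is a singleton class.
- **(P2)** The two members of a pair have the same length, the same first letter and the same last letter. They differ in at least two positions.

Choose a scalar $\kappa\in\mathbb C^*$ for each pair $\{c,c'\}$. Let $I$ be spanned by the words whose core lies in no class, together with the binomials $(c')^{a,b}-\kappa c^{a,b}$.

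This is a two-sided ideal. Indeed, multiply one of its spanning elements by a letter. If the new jump is zero, only $a$ or $b$ changes. Otherwise, by (P1), every resulting word has its core in no class. By (P2), the same alternative holds for both terms of a binomial.

Let $A^\kappa$ be the quotient. If there are $k_m$ classes of length $m$, then
$$\dim A^\kappa_q=n+\sum_{m\le q}k_m(q-m+1).\tag{3}$$
Appending a letter with zero jump sends distinct basis elements to distinct basis elements. Appending any other letter gives zero or a basis element ending in a defect, up to a scalar. So $uV=0$ implies $u=0$, and (S2) holds.

### 5.2 A stability criterion

Let $E=\mathbb R^{\mathbb Z/n}/\mathbb R(1,\dots,1)$, with generators $e_i$. The *content* of a word is $\chi(w)=\sum e_{w_i}\in E$.

For a core $c$, the content $\chi(c^{a,b})$ is the sum of $\chi(c)$, an $n$-periodic function of $a$, and an $n$-periodic function of $b$. Let $\beta(c)$ be its average over $a$ and $b$ modulo $n$. For a pair, let $\beta$ be the average over its two members. Let $\beta_m$ be the sum of $\beta$ over the classes of length $m$.

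**Lemma 5.1.** *Suppose that a system has the following properties.*

1. *Its cores have a bounded number of defects.*
2. *At each length, all but a bounded number of its classes lie in full rotation orbits of classes. Moreover, $\sum_{m\le M}\beta_m=o(M)$.*
3. *For each $i$, it has pairs with $\chi(c)-\chi(c')=\pm(e_{i+1}-e_i)$ at all lengths in an infinite arithmetic progression.*

*Then there is $q_0$ such that every $A^\kappa$ is $q$-stable for all $q\ge q_0$.*

*Proof.* Let $W=I_q^\perp\subset(V^*)^{\otimes q}$, and let $\omega$ be its Plücker vector. By the Hilbert–Mumford criterion, (S1) says that $\omega$ has closed orbit and finite stabilizer under $SL(V)$.

The space $W$ has a basis of vectors $w^*$ and $w^*+\kappa (w')^*$ with disjoint supports. Up to sign, the weight polytope $\Pi_q\subset E$ of $\omega$ for the diagonal torus is therefore the Minkowski sum of the corresponding points $\chi(w)$ and segments $[\chi(w),\chi(w')]$. It does not depend on $\kappa$.

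Full rotation orbits contribute zero both to $\beta_m$ and to the centre of $\Pi_q$. The $n$ words without defects also contribute zero to the centre. Each remaining class of length $m$ contributes $(q-m+1)\beta+O(1)$. By (2) of the hypotheses, the centre is
$$\sum_{m\le q}(q-m+1)\beta_m+O(q)=\sum_{M\le q}\sum_{m\le M}\beta_m+O(q)=o(q^2).$$
By (3) of the hypotheses, the segments parallel to each $e_{i+1}-e_i$ have total length at least a positive constant times $q^2$. These directions span $E$. So $0$ is an interior point of $\Pi_q$ for large $q$.

Give the tensor space the metric in which the words are orthonormal. The norm attains a minimum on the torus orbit of $\omega$, say at $t\omega$. The space $tW$ has an orthogonal basis of vectors $u$ with the same supports as before. The derivative of $\log\|t\omega\|$ in a direction $\xi\in\mathfrak{sl}(V)$ is
$$\operatorname{Re}\sum_u\frac{\langle\xi u,u\rangle}{\|u\|^2}.$$
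It vanishes for diagonal $\xi$ by minimality. An off-diagonal matrix unit changes a word in exactly one position, so by (P2) the derivative vanishes for off-diagonal $\xi$ as well. (This is a standard device; compare [DK].) By the Kempf–Ness theorem [KN], an orbit containing a critical point of the norm is closed.

It remains to bound the stabilizer. Suppose $gW=W$, and apply $g$ to $w^*$ for a word $w$ without defects. The support of $gw^*$ is a product of sets of letters. If $g$ is not monomial, every $n$-th one of these sets has at least two elements. Choosing letters from left to right, we find a word in the support with at least $\lfloor(q-1)/n\rfloor$ defects. For large $q$ this contradicts the first hypothesis.

So the stabilizer consists of monomial matrices. It meets the torus in a finite group because $\Pi_q$ has full dimension. Hence it is finite. ∎

Suppose we have such a system with Hilbert function $d$. The scalars $\kappa$ attached to pairs of length at most $q$ can be read off from $I_{\le q}$. So the family has irreducible image in $\mathcal H_q$, of dimension tending to infinity. Dividing by $G$ lowers this dimension by at most $n^2-1$.

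The family is irreducible in the inverse limit topology, so it lies in an irreducible component of the stable locus. Let $Q_q\subset\mathcal H_q$ be the closure of the image of that component. It is irreducible, and $\dim Q_q\to\infty$. If the component contained an algebra with relations in degrees at most $j$, then the fibre of $Q_q\to\mathcal H_j$ through that algebra would be one point. This would give $\dim Q_q\le\dim\mathcal H_j$ for all $q$, a contradiction.

To prove Theorem C, it therefore remains to construct the systems.

### 5.3 The projective plane

Let $p_1<\dots<p_k$ be integers whose consecutive differences are at least $2$. Write $\langle p_1,\dots,p_k\rangle$ for the core obtained by listing the integers from $p_1-1$ to $p_k+1$, deleting the $p_i$, and reducing modulo $n$. It has type $(1,\dots,1)$, length $p_k-p_1+3-k$, and $\beta=-\sum e_{p_i}$.

Take $n=3$. Start with the singleton classes $\langle0\rangle,\langle1\rangle,\langle2\rangle$ and
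$$c_D=\big\langle\lfloor D/3\rfloor,\ \lfloor D/3\rfloor+D\big\rangle\qquad(D\ge2).$$
For each $h\ge5$, choose $p\in\{1,2,3\}$ with $p\equiv-h\pmod 3$. Replace $c_{3h-1}$, which has length $3h$, by the pair
$$\big\{\langle p,\,4p,\,p+3h\rangle,\ \langle p,\,4p+2,\,p+3h\rangle\big\}$$
of the same length.

The subcores with two defects in this pair are $c_{3p}$, $c_{3(h-p)}$, $c_{3p+2}$ and $c_{3(h-p)-2}$. None of them has been removed, so (P1) holds. The two members differ in exactly two interior positions, so (P2) holds. Their contents differ by $\pm(e_p-e_{p-1})$, which gives the third hypothesis of Lemma 5.1.

For $m\ge15$, the vector $\beta_{m+3}$ is the rotation of $\beta_m$ by $-1$ if $3\mid m$, and by $+1$ otherwise. Hence any nine consecutive $\beta_m$ with $m\ge15$ sum to zero, and Lemma 5.1 applies.

Finally, $k_2=3$ and $k_m=1$ for $m\ge3$. So formula (3) gives $\dim A_q^\kappa=\binom{q+2}2$.

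### 5.4 A general construction

Write $d_q=\sum_{k=0}^rb_k\binom{q-1}k$, where $b_0=n$. Let $\pi_{m,k}$ be the number of ways to place $k$ defects in a core of length $m$. Each placement and each type determine one rotation orbit of $n$ cores. For $k\ge1$ we have $\sum_{m\le q}\pi_{m,k}(q-m+1)=\binom{q-1}k$. So it suffices to arrange that
$$k_m=\sum_{k\ge1}b_k\pi_{m,k}.$$

Let $J$ be a set of types of length less than $r$, closed under taking factors. Let $J^+\supset J$ be the set of types whose proper factors all lie in $J$. Subscripts denote length.

**Lemma 5.2.** *Suppose that $n|J_k|\le b_k\le n|J_k^+|$ for $1\le k\le r$. Suppose also that, for all $m$ in an infinite arithmetic progression:*

- *both $b_r\pi_{m,r}$ and $(n|J_r^+|-b_r)\pi_{m,r}$ are at least $n$;*
- *there are two cores of length $m$, with types in $J_r^+$, which satisfy (P2) and whose contents differ by some $\pm(e_{i+1}-e_i)$.*

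*Then some system with Hilbert function $d$ satisfies the hypotheses of Lemma 5.1.*

*Proof.* Take all cores with type in $J$ as singletons. At each length in the progression, add the $n$ rotations of the given pair. The inequalities allow us to reach exactly $k_m$ classes at every length by adding unused cores with type in $J^+$ as singletons. Add them in whole rotation orbits, except for part of one orbit.

A proper subcore of any chosen core has type in $J$, so (P1) holds. The first and third hypotheses of Lemma 5.1 are clear.

Only the partial orbit contributes to $\beta_m$, so $\beta_m$ is bounded. We may rotate that partial orbit, and the $n$ resulting values of $\beta_m$ sum to zero. Choose the rotations successively so that $\beta_m$ has nonpositive inner product with $\sum_{j<m}\beta_j$. Then $\|\sum_{m\le M}\beta_m\|^2=O(M)$, which gives the second hypothesis. ∎

**Case (a) with $n\ge4$.** Here $r=n-1$ and $b_k=\binom n{k+1}$. Represent defects by integers in $[1,n-1]$. Let $J$ consist of the empty type and the types with $\sum j_i+\max j_i<n$. Every type with $\sum j_i+\max j_i\le n$ lies in $J^+$.

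A residue $i$ and a type of length $k$ satisfying the weak inequality determine the subset $\{i,i+j_1,i+j_1+j_2,\dots\}$ of $\mathbb Z/n$. This identifies such choices with $(k+1)$-element subsets having a marked longest cyclic gap. The inequality is strict exactly when the longest gap is unique. Hence $n|J_k|\le b_k\le n|J_k^+|$.

We have $b_r=1$ and $(1,\dots,1)\in J_r^+$. Also $\pi_{m,r}\to\infty$, since $r\ge3$. At every large length we can take a pair
$$\langle0,2,p_3,\dots,p_r\rangle,\qquad\langle0,n+1,p_3,\dots,p_r\rangle$$
with $p_3\ge n+3$. Its members differ in $n-1$ positions, and their contents differ by $e_1-e_2$. So Lemma 5.2 applies.

**Case (b).** Let $r=\deg P$, and write $q^r=\sum a_k\binom{q-1}k$. Counting maps $\{1,\dots,r\}\to\{0,\dots,q-1\}$ shows that $a_k$ is the number of sequences of $k$ disjoint nonempty subsets of $\{1,\dots,r\}$. As $s\to\infty$, we have $n=P(s)\to\infty$ and $b_k/n\to a_k$. Take $s$ so large that $n>2^r+1$ and $|b_k/n-a_k|<1$ for all $k$.

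Label the nonempty subsets by distinct nonzero residues, with $\{i\}$ labelled $i$. Let $J$ consist of the sequences of disjoint nonempty subsets whose union is a proper subset. For $1\le k\le r$ we have
$$|J_k|\le a_k-1,\qquad |J_k^+|\ge a_k+2.$$
The first inequality holds because some sequence has full union. For the second, note that $J_k^+$ contains all $a_k$ disjoint sequences. If $k=1$, it also contains the unused nonzero residues. If $k\ge2$, it also contains $(\{1\},\dots,\{k-1\},\{1\})$ and the sequence obtained from it by exchanging $1$ and $2$. Since $a_r=r!\ge2$, all the numerical hypotheses of Lemma 5.2 hold for $m>r$.

For $g>1$ with $g\equiv1\pmod n$, take two cores of length $g+r$ with first letter $0$ and defects at positions $1,g+1,g+2,\dots,g+r-1$. Give them the types $(1,2,3,\dots,r)$ and $(2,1,3,\dots,r)$. They differ exactly in positions $2,\dots,g+1$, and their contents differ by $\pm(e_{g+2}-e_2)=\pm(e_3-e_2)$. So Lemma 5.2 applies. This proves Theorem C. ∎

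## 6. Proof of Theorem D

Let $\lambda\ne0,1$. Let $J_k$ now denote the upper triangular nilpotent Jordan block of size $k$, and put $D=\operatorname{diag}(1,2,4)$. Then $J_3D=2DJ_3$. In $M_4\oplus M_4\oplus M_3$ define
$$x=(e_{12}+e_{13}+e_{22}+\lambda e_{33}+e_{24}-e_{34},\ J_4,\ J_3),\qquad y=(e_{11}+e_{44},\ 1,\ D).$$
Let $A^\lambda$ be the graded algebra whose degree $q$ part is the span of the words of length $q$ in $x$ and $y$. Since $x+y$ is invertible, (S2) holds.

A filtration is given by one vector of weight $1$, and $\mu_1=1/2$. First give $x$ weight $1$, and let $q\ge7$.

In the first block, $xy^ix=0$ for $i\ge1$. For $i,j\ge1$ and $s\ge2$, put $c_s=1-\lambda^{s-2}$. In that block,
$$y^ix^s=e_{12}+\lambda^{s-1}e_{13}+c_se_{14},\qquad x^sy^j=e_{24}-\lambda^{s-1}e_{34}+c_se_{14},\qquad y^ix^sy^j=c_se_{14}.$$
Every word involving both letters has its first block in
$$U=\operatorname{span}(e_{12},e_{13},e_{14},e_{24},e_{34}).$$
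Words with at least four letters $x$ vanish in the other two blocks.

Put $\varepsilon=1$ if $\lambda^{q-4}=1$, and $\varepsilon=0$ otherwise. The formulas show that $F^qA_q$, $F^{q-1}A_q$ and $F^{q-2}A_q$ have dimensions $1$, $3$ and $6-\varepsilon$. The numbers $c_{q-2}$ and $c_{q-3}$ cannot both vanish, so
$$F^{q-3}A_q=F^4A_q=\mathbb Cx^q\oplus U.$$

Modulo $U$, a word with exactly $k\in\{1,2,3\}$ letters $x$ equals $(0,J_4^k,2^jJ_3^kD^{q-k})$, where $j$ varies with the order of the letters. These words contribute $2$, $2$ and $1$ further dimensions for $k=1,2,3$. The word $y^q$ contributes one more. Thus $d_q=12$ and
$$w_q=q+2(q-1)+3(q-2)-\varepsilon+(2+4+3)=6q+1-\varepsilon .$$
For this filtration, $\mu_q>\mu_1$ holds exactly when $\lambda^{q-4}\neq1$.

Any other filtration gives weight $1$ to some $z=y+cx$. The space $A_7$ contains $e_{12},e_{13},e_{14}$ and the five-dimensional subspace of the last two blocks found above. Left multiplication by $z$ fixes the first three elements and is invertible on the last two blocks. So $\dim z^{q-7}A_7\ge8$, and $w_q\ge8(q-7)>6q$ for $q\ge29$.

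Hence, for $q\ge29$,
$$A^\lambda\text{ is $q$-stable}\iff\lambda^{q-4}\ne1 .$$
So $A^\lambda$ is stable exactly when $\lambda$ is not a root of unity.

The dimensions in degrees at most $6$ are constant on a dense open set of parameters, and the family is flat there. Finally, left and right multiplication by $x+y$ are bijections $A_q\to A_{q+1}$ for $q\ge7$. So each algebra is finite over $\mathbb C[x+y]$ on both sides, and is noetherian. ∎
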